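\documentclass{article}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator\End{End}
\newcommand{\bbN}{\mathbb{N}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Willis Theory via Index Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a compact open subgroup of a totally disconnected locally compact group is tidy for an endomorphism if and only if it is minimizing, and of the Bywaters--Tornier description of tidiness and the scale by regular rooted trees. M\"oller's spectral radius formula, usually a consequence of this theory, is proved first, from a single inclusion of subgroups. The rest follows by counting. The same inclusion yields a tidying procedure in two steps.
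\end{abstract}

\section{Introduction}

The structure theory of locally compact groups divides into a connected part, which is governed by Lie theory, and a totally disconnected part. The latter starts from van Dantzig's theorem \cite{vDa36} that a totally disconnected locally compact (t.d.l.c.) group has arbitrarily small compact open subgroups. Willis showed that the compact open subgroups which an automorphism displaces least, the \emph{minimizing} ones, are exactly those with a certain product structure, the \emph{tidy} ones \cite{Wil94}, \cite{Wil01}. He later extended this to endomorphisms \cite{Wil15}. Graph-theoretic accounts were given by M\"oller \cite{Moe02} for automorphisms and by Bywaters and Tornier \cite{BT17} for endomorphisms. This article gives a simpler proof of the main results of the latter. The terminology is recalled in Section~\ref{sec:prelim}.

\vspace{0.2cm}
Given a continuous endomorphism $\alpha$ of a t.d.l.c.\ group $G$ and a compact open subgroup $U$, write $v_{-i}:=\alpha^{-i}(U)$. Let $\Gamma_{+}$ be the directed graph whose vertices are the cosets $uv_{-i}$ and whose edges are the pairs $(uv_{-i},uv_{-i-1})$, where $u\in U$ and $i\in\bbN_{0}$. The following statement combines the theorem in the introduction of \cite{BT17} with Willis' theorem \cite[Theorem 2]{Wil15}, which is also reproved in \cite{BT17}.

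\begin{theorem*}
For a t.d.l.c.\ group $G$, an endomorphism $\alpha\in\End(G)$ and a compact open subgroup $U\le G$, the following are equivalent.
\begin{enumerate}[(a)]
 \item $U$ is tidy for $\alpha$.
 \item $U$ is minimizing for $\alpha$.
 \item $[U:U\cap\alpha^{-n}(U)]=[U:U\cap\alpha^{-1}(U)]^{n}$ for all $n\in\bbN$.
\end{enumerate}
In particular, tidy subgroups exist. Moreover:
\begin{enumerate}[(i)]
 \item When $\{v_{-i}\mid i\in\bbN_{0}\}$ is finite, the group $U_{-}=\bigcap_{i\ge0}\alpha^{-i}(U)$ is compact, open and tidy, $\alpha(U_{-})\le U_{-}$, and $s(\alpha)=1$.
 \item When $\{v_{-i}\mid i\in\bbN_{0}\}$ is infinite, (a)--(c) hold exactly if $\Gamma_{+}$ is a directed tree with root $v_{0}$, in-valency $1$ away from the root, and constant out-valency. This out-valency is then $s(\alpha)$.
\end{enumerate}
\end{theorem*}

The proofs in \cite{Wil15} and \cite{BT17} each have two long parts. First, a new subgroup is built from a given one, and its structure is analysed to verify that it is tidy and to control its displacement. In \cite{BT17} this takes a second graph $\Gamma_{++}$, its arc-transitivity and a quotient forest. Second, any two tidy subgroups are shown to have the same displacement by a study of their intersection. The spectral radius formula
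\begin{equation}\label{eq:radius}
 s(\alpha)=\lim_{n\to\infty}[U:U\cap\alpha^{-n}(U)]^{1/n}
\end{equation}
of \cite[Theorem 7.7]{Moe02} and \cite[Proposition 18]{Wil15} is derived at the end.

We prove \eqref{eq:radius} directly, and then neither part is needed. The idea is that an orbit segment which starts and ends in $U$ stays, except near its ends, inside one fixed compact open subgroup $V$. Each further step spent in $V$ costs an index of at least $s(\alpha)$, by the definition of the scale. Hence returning to $U$ after $n$ steps costs at least a constant times $s(\alpha)^{n}$. The precise form of this is the inclusion~\eqref{eq:key}. It uses nothing about $V$ except that $V$ contains $U_{++}\cap U_{--}$, and it also gives a tidying procedure, see Corollary~\ref{cor:tidying}.

\vspace{0.2cm}
To our knowledge this route is new, but most of the supporting statements are not. Lemmas~\ref{lem:basic}, \ref{lem:above} and \ref{lem:bounded} and the criteria for tidiness below in Proposition~\ref{prop:below} go back to \cite{Wil94} and \cite{Wil15}, and the use of Baire's theorem for such criteria is a standard device. Our proof of Lemma~\ref{lem:bounded} compresses an argument for automorphisms in \cite{BGLR15}, where it is credited to Wesolek. Condition (c) and the growth rate in Lemma~\ref{lem:growth} come from \cite{Moe02}, and the count in Lemma~\ref{lem:tree} is essentially in \cite{BT17}. For automorphisms, tidying by enlarging a subgroup and then intersecting its translates appears in \cite{Wil14} and \cite{BGLR15}, where it rests on the structural analysis just described. Theorem~\ref{thm:radius} is also close to the result of Giordano Bruno and Virili \cite{GV15} that $\log s(\alpha)$ is the topological entropy of $\alpha$ modulo the nub, which they deduce from Willis' theorem.

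None of these results is assumed here. Besides van Dantzig's theorem, we use only Baire's theorem for compact Hausdorff spaces and Fekete's lemma.

\subsection{Structure}
Section~\ref{sec:prelim} fixes notation and defines the growth rate. Section~\ref{sec:char} translates tidiness above, tidiness below and the tree condition into statements about indices. Section~\ref{sec:procedure} contains the main estimate, and Section~\ref{sec:scale} deduces the Main Theorem.

\section{Preliminaries}\label{sec:prelim}

We fix a t.d.l.c.\ group $G$ and an element $\alpha$ of $\End(G)$, the set of continuous endomorphisms of $G$. The letter $U$ always stands for a compact open subgroup of $G$, and $\alpha^{-n}$ denotes the preimage under $\alpha^{n}$.

\subsection{Willis Theory}
For $n\in\bbN_{0}$ put
\[
 U_{0}:=U,\qquad U_{n+1}:=U\cap\alpha(U_{n}),\qquad U_{-n}:=\bigcap_{k=0}^{n}\alpha^{-k}(U).
\]
These are two decreasing sequences of compact subgroups, and each $U_{-n}$ is open. Further, put
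\[
 U_{\pm}:=\bigcap_{n\ge0}U_{\pm n},\qquad U_{++}:=\bigcup_{n\ge0}\alpha^{n}(U_{+}),\qquad U_{--}:=\bigcup_{n\ge0}\alpha^{-n}(U_{-}).
\]
As in \cite{BT17}, we call $U$ \emph{tidy above} if $U=U_{+}U_{-}$, \emph{tidy below} if $U_{--}$ is closed, and \emph{tidy} if both hold. Taking inverses shows that the first condition is equivalent to $U=U_{-}U_{+}$. We abbreviate
\[
 d_{n}(U):=[U:U\cap\alpha^{-n}(U)]=[\alpha^{n}(U):\alpha^{n}(U)\cap U],\qquad d(U):=d_{1}(U).
\]
These indices are finite because $U$ is compact and $\alpha^{-n}(U)$ is open. The \emph{scale} $s(\alpha)$ is the least value of $d$ on compact open subgroups, and $U$ is \emph{minimizing} if $d(U)=s(\alpha)$.

\begin{lemma}\label{lem:basic}
The following hold for all $n\in\bbN_{0}$.
\begin{enumerate}[(i)]
 \item $\alpha(U_{-})\le U_{-}$ and $\alpha^{-1}(U_{--})=U_{--}$.
 \item $U\cap\alpha(U_{+})=U_{+}$.
 \item $\alpha^{n}(U_{-n})=U_{n}$ and $\alpha^{n}(U_{+}\cap U_{-n})=U_{+}$.
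\end{enumerate}
In particular, $U_{++}$ and $U_{--}$ are increasing unions of subgroups, hence subgroups.
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), we have $U\cap\alpha(U_{+})\le U\cap\alpha(U_{n})=U_{n+1}$ for all $n$. Conversely, for $x\in U_{+}$ the compact sets $U_{n}\cap\alpha^{-1}(\{x\})$ are non-empty and decreasing, so $x$ has a preimage in $U_{+}$. Part (iii) follows by induction from the identity $\alpha^{n+1}(H\cap U_{-n-1})=U\cap\alpha^{n+1}(H\cap U_{-n})$, applied to $H=U$ and, using (ii), to $H=U_{+}$.
\end{proof}

We shall need the subgroups
\[
 A:=U_{+}\cap U_{--}\qquad\text{and}\qquad L:=U_{++}\cap U_{--}.
\]
Lemma~\ref{lem:basic}(i) gives $\alpha^{n}(A)=\alpha^{n}(U_{+})\cap U_{--}$. Together with Lemma~\ref{lem:basic}(ii), this yields
\begin{equation}\label{eq:AL}
 A=U\cap\alpha(A),\qquad L=\bigcup_{n\ge0}\alpha^{n}(A),\qquad \alpha(L)=L.
\end{equation}

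\subsection{Index Growth}
For subgroups $H,K\le G$, let $\delta(H,K):=[H:H\cap K]$. This is the number of left cosets of $K$ which meet $H$, so it increases with $H$. For every subgroup $M\le G$,
\begin{equation}\label{eq:delta}
 \delta(H,M)\le\delta(H,K)\,\delta(K,M)\quad\text{and}\quad\delta(\alpha^{-1}(H),\alpha^{-1}(K))\le\delta(H,K).
\end{equation}
The first inequality holds because $\delta(H,M)\le[H:H\cap K\cap M]=\delta(H,K)\,\delta(H\cap K,M)$. The second holds because $\alpha$ induces an injection from $\alpha^{-1}(H)/\alpha^{-1}(H\cap K)$ to $H/(H\cap K)$.

\begin{lemma}\label{lem:growth}
The limit $r(\alpha):=\lim_{n}d_{n}(U)^{1/n}$ exists, does not depend on $U$, and satisfies
\[
 r(\alpha)^{n}\le d_{n}(U)\le d(U)^{n}\qquad(n\in\bbN).
\]
In particular, $r(\alpha)\le s(\alpha)$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:delta} along the sequence $U,\alpha^{-m}(U),\alpha^{-m-n}(U)$ gives $d_{m+n}(U)\le d_{m}(U)d_{n}(U)$, and hence the upper bound. Fekete's lemma states that for such a submultiplicative sequence the $n$-th roots converge to their infimum. This gives the limit and the lower bound. If $V$ is another compact open subgroup, then \eqref{eq:delta} along $U,V,\alpha^{-n}(V),\alpha^{-n}(U)$ gives $d_{n}(U)\le\delta(U,V)\,d_{n}(V)\,\delta(V,U)$. By symmetry, $U$ and $V$ yield the same limit.
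\end{proof}

\section{Characterizations by Indices}\label{sec:char}

In this section, each condition on $U$ that occurs in the Main Theorem is expressed in terms of the indices $d$ and $d_{n}$.

\subsection{Tidiness Above}
From $(U_{-n})_{-k}=U_{-n-k}$ we obtain $d(U_{-n})=[U_{-n}:U_{-n-1}]$, and so
\begin{equation}\label{eq:product}
 [U:U_{-n}]=d(U)\,d(U_{-1})\cdots d(U_{-n+1}).
\end{equation}

\begin{lemma}\label{lem:above}
The sequence $(d(U_{-n}))_{n\ge0}$ is non-increasing, and it is constant if and only if $U$ is tidy above. Consequently, $U_{-n}$ is tidy above for all large $n$, and every minimizing subgroup is tidy above.
\end{lemma}

\begin{proof}
Since $U_{-n}\cap\alpha^{-n}(U_{-k})=U_{-n-k}$ and $\alpha^{n}(U_{-n})=U_{n}$, the map $\alpha^{n}$ induces an injection
\[
 U_{-n}/U_{-n-k}\longrightarrow U/U_{-k},
\]
which is onto precisely when $U=U_{n}U_{-k}$. The case $n=k=1$ gives $d(U_{-1})\le d(U)$. Applied to each $U_{-n}$ in place of $U$, this proves monotonicity. If $U=U_{+}U_{-}$, then all the injections are onto, and $k=1$ gives $d(U_{-n})=d(U)$.

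Conversely, let the sequence be constant. Then both coset spaces have $d(U)^{k}$ elements, so $U=U_{n}U_{-n}$ for all $n$. For $u\in U$, the compact sets $U_{n}\cap uU_{-n}$ are therefore non-empty and decreasing. Hence $U_{+}\cap uU_{-}\neq\emptyset$, that is, $u\in U_{+}U_{-}$.

The last two claims follow because a non-increasing sequence of integers which are at least $s(\alpha)$ is eventually constant, and is constant if it starts at $s(\alpha)$.
\end{proof}

\subsection{Tidiness Below}
The next lemma says that an orbit segment which returns to $U$ is the product of one that never leaves $U$ and one that lies in $L$. It is used both here and in Section~\ref{sec:procedure}.

\begin{lemma}\label{lem:return}
If $U$ is tidy above, then $U\cap\alpha^{-n}(U)\subseteq U_{-n}A$ for all $n\in\bbN_{0}$.
\end{lemma}

\begin{proof}
Write $x\in U\cap\alpha^{-n}(U)$ as $x=qp$ with $q\in U_{-}$ and $p\in U_{+}$. By Lemma~\ref{lem:basic}(iii),
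\[
 \alpha^{n}(p)=\alpha^{n}(q)^{-1}\alpha^{n}(x)\in U=\alpha^{n}(U_{+}\cap U_{-n})\,U_{-}.
\]
So there is $z\in U_{+}\cap U_{-n}$ with $\alpha^{n}(z^{-1}p)\in U_{-}$. Then $z^{-1}p\in A$, and $x=(qz)(z^{-1}p)$ lies in $U_{-n}A$.
\end{proof}

\begin{proposition}\label{prop:below}
If $U$ is tidy above, then the following are equivalent.
\begin{enumerate}[(i)]
 \item $U$ is tidy below.
 \item $U\cap\alpha^{-n}(U)=U_{-n}$ for all $n\in\bbN$.
 \item $d_{n}(U)=d(U)^{n}$ for all $n\in\bbN$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $U_{-n}\le U\cap\alpha^{-n}(U)$, and $[U:U_{-n}]=d(U)^{n}$ by \eqref{eq:product} and Lemma~\ref{lem:above}. Thus (ii) and (iii) are equivalent.

Assume (i). Then $A$ is compact, and it is the increasing union of the closed subgroups $A\cap\alpha^{-n}(U_{-})$. By Baire's theorem one of these has an interior point in $A$, so it and all later ones are open in $A$. By compactness, $A\le\alpha^{-N}(U_{-})$ for some $N$. Now \eqref{eq:AL} gives $A\le\alpha^{N}(A)\le U_{-}$, and (ii) follows from Lemma~\ref{lem:return}.

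Assume (ii). Every element of $U\cap U_{--}$ lies in $U\cap\alpha^{-n}(U)=U_{-n}$ for all large $n$, so $U\cap U_{--}=U_{-}$. Hence $U_{--}$ meets each left coset of $U$ in the empty set or in a translate of the compact group $U_{-}$. As these cosets form an open cover of $G$, the group $U_{--}$ is closed.
\end{proof}

\subsection{The Graph $\Gamma_{+}$}
A directed graph is a \emph{directed tree with root} $v_{0}$ if its underlying undirected graph has no cycles and every vertex is reached from $v_{0}$ by a directed path. The \emph{in-valency} and \emph{out-valency} of a vertex count the edges which end and start there. We call such a tree \emph{regular} if all vertices other than $v_{0}$ have in-valency $1$ and all vertices have the same out-valency.

\begin{lemma}\label{lem:tree}
Suppose that $\{v_{-i}\mid i\in\bbN_{0}\}$ is infinite. Then $v_{0}$ has out-valency $d(U)$, and $\Gamma_{+}$ is a regular directed tree with root $v_{0}$ if and only if $d_{n}(U)=d(U)^{n}$ for all $n\in\bbN$.
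\end{lemma}

\begin{proof}
The subgroups $v_{-n}$ are pairwise distinct, since a repetition would make their sequence eventually periodic. Distinct subgroups have no left coset in common. So the vertex set is the disjoint union of the \emph{levels} $\{uv_{-n}\mid u\in U\}$, and level $n$ has $d_{n}(U)$ elements. Each edge leads from one level to the next, and each vertex is reached from $v_{0}$ by a directed path.

The group $U$ acts on $\Gamma_{+}$, transitively on each level. The edges starting at $v_{-n}$ end at the vertices $uv_{-n-1}$ with $u\in U\cap v_{-n}$. By \eqref{eq:delta}, the out-valency on level $n$ is therefore
\[
 \delta(U\cap v_{-n},v_{-n-1})\le\delta(v_{-n},v_{-n-1})\le d(U),
\]
with equality for $n=0$. Hence the number $e_{n}$ of edges from level $n$ to level $n+1$ satisfies
\[
 d_{n+1}(U)\le e_{n}\le d(U)\,d_{n}(U).
\]
Equality on the left means that level $n+1$ has in-valency $1$. Equality on the right means that level $n$ has out-valency $d(U)$. So the two valency conditions together are equivalent to $d_{n+1}(U)=d(U)d_{n}(U)$ for all $n\in\bbN_{0}$. They also exclude cycles, because a vertex of greatest level on a cycle has in-valency at least $2$.
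\end{proof}

\section{A Two-Step Tidying Procedure}\label{sec:procedure}

Starting from an arbitrary $U$, we now produce a subgroup on which $d$ takes the value $r(\alpha)$. Its tidiness need not be checked, as it will follow from the Main Theorem.

\subsection{The Subgroup $V$}

\begin{lemma}\label{lem:bounded}
The set $LU$ consists of finitely many left cosets of $U$. Its stabilizer $\{g\in G\mid gLU=LU\}$ is a compact open subgroup which contains $L$.
\end{lemma}

\begin{proof}
The group $\alpha(A)$ lies in the compact set $\alpha(U)$, so $A=U\cap\alpha(A)$ has finite index in it. Write $\alpha(A)=FA$ with $F$ finite. As $F\subseteq U_{--}$, there is $N$ such that $F$ lies in the group $B:=\alpha^{-N}(U_{-})$. Since $\alpha(B)\le B$, we get $\alpha(BA)\subseteq BFA=BA$. By \eqref{eq:AL}, it follows that $L\subseteq BA$ and that
\[
 L=\alpha^{N}(L)\subseteq U_{-}\,\alpha^{N}(U_{+}).
\]
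The right-hand side is compact, so $LU=g_{1}U\cup\dots\cup g_{k}U$ for some $g_{1},\dots,g_{k}\in G$. The stabilizer of $LU$ contains $L$ and $\bigcap_{i}g_{i}Ug_{i}^{-1}$. It is thus open, hence closed, and it is contained in the compact set $LU$.
\end{proof}

\subsection{The Main Estimate}

\begin{theorem}\label{thm:radius}
We have $s(\alpha)=r(\alpha)$. If $V$ is any compact open subgroup containing $L=U_{++}\cap U_{--}$, then $V_{-n}$ is minimizing for all large $n$.
\end{theorem}

\begin{proof}
Such a $V$ exists by Lemma~\ref{lem:bounded}. Let $t$ be the eventual value of the non-increasing sequence $(d(V_{-n}))_{n}$. Since $r(\alpha)\le s(\alpha)\le t$, both claims follow once we show that $t\le r(\alpha)$. Passing from $U$ to an open subgroup does not enlarge $L$, so by Lemma~\ref{lem:above} we may assume that $U$ is tidy above.

The compact groups $U_{m}\cap U_{-m}$ decrease to $U_{+}\cap U_{-}$, which lies in $L$ and hence in the open set $V$. We may therefore fix $m$ with $U_{m}\cap U_{-m}\le V$. Put $W:=U\cap V_{-m}$, an open subgroup of $V$. We claim that
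\begin{equation}\label{eq:key}
 W\cap\alpha^{-n-m}(U)\le V_{-n}\qquad\text{for all }n\in\bbN.
\end{equation}
Let $x$ belong to the left-hand side and let $0\le k\le n$. If $k\le m$, then $\alpha^{k}(x)\in V$ because $x\in V_{-m}$. If $k>m$, use Lemma~\ref{lem:return} to write $x=ya$ with $y\in U_{-n-m}$ and $a\in A$. Then $\alpha^{k}(y)\in\alpha^{k}(U_{-k})=U_{k}\le U_{m}$, and $\alpha^{k}(y)\in U_{-m}$ because $k\le n$. Thus $\alpha^{k}(y)\in V$. Also $\alpha^{k}(a)\in L\le V$. So $\alpha^{k}(x)\in V$, which proves \eqref{eq:key}.

By \eqref{eq:product}, \eqref{eq:key} and $W\le U$, we obtain
\[
 t^{n}\le[V:V_{-n}]\le[V:W]\,[W:W\cap\alpha^{-n-m}(U)]\le[V:W]\,d_{n+m}(U).
\]
Taking $n$-th roots and letting $n\to\infty$ gives $t\le r(\alpha)$.
\end{proof}

\section{Tidy Subgroups and the Scale}\label{sec:scale}

It remains to combine Theorem~\ref{thm:radius} with the characterizations of Section~\ref{sec:char}.

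\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:growth} and Theorem~\ref{thm:radius},
\[
 s(\alpha)^{n}\le d_{n}(U)\le d(U)^{n}\qquad\text{and}\qquad\lim_{n\to\infty}d_{n}(U)^{1/n}=s(\alpha).
\]
The inequalities show that (b) implies (c), and the limit shows that (c) implies (b). If (b) and (c) hold, then $U$ is tidy above by Lemma~\ref{lem:above} and tidy below by Proposition~\ref{prop:below}, which is (a). Conversely, (a) implies (c) by Proposition~\ref{prop:below}.

In the situation of (i), the compact group $U_{-}$ is a finite intersection of open subgroups, hence open. From $\alpha(U_{-})\le U_{-}$ we get $d(U_{-})=1$. So $s(\alpha)=1$, and $U_{-}$ is minimizing and therefore tidy.

In the situation of (ii), Lemma~\ref{lem:tree} shows that the condition on $\Gamma_{+}$ is equivalent to (c). When it holds, the out-valency is $d(U)$, which equals $s(\alpha)$ by (b).
\end{proof}

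The tidying procedure can now be stated in terms of the action of $G$ on the left cosets of $v_{0}=U$.

\begin{corollary}\label{cor:tidying}
Let $U\le G$ be any compact open subgroup. The orbit of $v_{0}$ under $U_{++}\cap U_{--}$ is finite, its setwise stabilizer $V$ in $G$ is compact and open, and $\bigcap_{k=0}^{n}\alpha^{-k}(V)$ is tidy for $\alpha$ for all large $n$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:bounded}, Theorem~\ref{thm:radius} and the Main Theorem.
\end{proof}

\begin{corollary}
Let $k\in\bbN$. Then $s(\alpha^{k})=s(\alpha)^{k}$, and every subgroup which is tidy for $\alpha$ is tidy for $\alpha^{k}$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:radius} because $r(\alpha^{k})=r(\alpha)^{k}$. The second holds because condition (c) for $\alpha$ implies condition (c) for $\alpha^{k}$.
\end{proof}

\end{document}
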